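\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1 step:} #2\par\smallskip\noindent}

\title{Drift homogenization without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Briane and P.~G\'erard found the limits of a scalar equation and of a
two-dimensional Stokes equation with an oscillating drift, under an
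equi-integrability assumption in $L^2$. Their proofs go through a parametrix of
the Laplacian. This paper gives short direct proofs of both theorems, including
the energy relations, the uniqueness and the correctors. In the scalar case one
explicit test function identifies the extra zero-order term, and no elliptic
regularity is used. In the Stokes case the pressure is never estimated, and the
only regularity result needed is the interior estimate for the unperturbed Stokes
system. The Stokes argument works in every dimension.
\end{abstract}

\noindent{\bf Keywords:} Homogenization - Drift - Equi-integrability -
Oscillating test functions
\par\medskip\noindent
{\bf Mathematics Subject Classification:} 35B27 - 76M50

\section{Introduction}

The effect of an oscillating Coriolis force on a viscous flow was described by
L.~Tartar \cite{Tar1,Tar2}. He considered, in a bounded domain $\Om$ of $\RR^3$,
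the Dirichlet problem for
\begin{equation}\label{iStokes}
-\Delta u_\ep+\curl(v_\ep)\times u_\ep+\nabla\pi_\ep=f,\qquad \dv u_\ep=0,
\end{equation}
where $v_\ep$ converges weakly in $L^3(\Om)^3$. His method of oscillating test
functions shows that the limit equation contains an additional friction term $Mu$
of Brinkman type. Terms of this kind also arise in perforated domains, see
D.~Cioranescu, F.~Murat \cite{CiMu} and G.~Allaire \cite{All}.

M.~Briane and P.~G\'erard \cite{BrGe} studied the two-dimensional version of
\eqref{iStokes} and the scalar equation
\begin{equation}\label{iscalar}
-\Delta u_\ep+b_\ep\cdot\nabla u_\ep+\dv(b_\ep u_\ep)=f,\qquad u_\ep\in H^1_0(\Om).
\end{equation}
Their main results (Theorems 2.4 and 3.3 in the arXiv version) state that Tartar's
description of the limit remains valid when $v_\ep$, respectively the gradient part
$\nabla w_\ep$ of $b_\ep$, is merely equi-integrable in $L^2$. They also showed by
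examples that this assumption cannot be dropped. The difficulty is that testing
\eqref{iscalar} with $w_\ep$ produces the cubic terms
\begin{equation}\label{cubic}
w_\ep\,b_\ep\cdot\nabla u_\ep\qquad\text{and}\qquad u_\ep\,b_\ep\cdot\nabla w_\ep,
\end{equation}
for which there is no $L^1$ bound. It is overcome in \cite{BrGe} by representing
$u_\ep$, and also the pressure in the Stokes case, through a parametrix of the
Laplacian. Calder\'on--Zygmund estimates in fractional Sobolev spaces then give a
strong expansion of the gradient of $u_\ep$, which is multiplied by a truncated drift.

Later, M.~Briane \cite{Bri} relaxed the equi-integrability in the periodic setting.
M.~Briane and J.~Casado-D\'{\i}az \cite{BrCa} removed it for \eqref{iscalar}, in the
framework of renormalized solutions, when the limit drift lies in $L^q$ with $q>N$.
The zero-order coefficient is then a measure. These extensions do not contain the
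theorems of \cite{BrGe}, which allow non-periodic drifts with a limit that is only
in $L^2$. The purpose of the present paper is to prove those two theorems by testing
the equations directly, with no representation formula and no preliminary expansion
of the gradient.

\medskip
Section~\ref{s.scalar} deals with \eqref{iscalar}. Let $w$ be the weak limit of
$w_\ep$, and let $T_\delta$ be the truncation at height $\delta$. We use the test
function
\begin{equation}\label{itest}
\psi_\ep=\ph\,\frac{T_{\delta_\ep}(w_\ep-w)}{1+u_\ep^2},
\qquad \ph\in C_c^\infty(\Om),\quad \delta_\ep\to0 .
\end{equation}
The numerator tends to zero uniformly, which removes the first term of
\eqref{cubic}, and by equi-integrability the truncation does not affect its gradient
in the limit. The denominator absorbs the factor $u_\ep$ in the second term. Being
positive, it cancels from the final identity. This gives the zero-order term in a
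single passage to the limit (Theorem~\ref{thm.scalar}). Truncation at a small height
is a device of L.~Boccardo, F.~Murat \cite{BoMu}. Multiplying a test function by a
function of the solution is the basic idea of renormalized solutions, see
\cite{DMOP}, and \cite{BrCa} for equation \eqref{iscalar}. Nonlinear test functions
are also used for skew-symmetric drifts in \cite{BCO}.

\medskip
Section~\ref{s.Stokes} deals with the Stokes system. Here we keep the corrector
associated with a truncated drift, which was introduced in \cite{BrGe}. There it is
paired with an auxiliary function built from two parametrices. We observe that, once
localized as a divergence free field, it can be inserted in the equation of $u_\ep$
itself (Theorem~\ref{thm.Stokes}). The dimension plays no role, so the result also
covers the three-dimensional system \eqref{iStokes} with $v_\ep$ equi-integrable
in $L^2$.

In both sections the energy inequality and the correctors follow from
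Lemma~\ref{lem.energy}, a condensed form of the expansion of a square used in
\cite{BrGe}. No result of \cite{BrGe} is assumed.

\subsection*{Notations}
\begin{itemize}
\item $\Om$ is a bounded open set of $\RR^N$, $N\geq2$, and $\ep$ runs through a
sequence tending to $0$. We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$,
$s':=s/(s-1)$, and $\langle\cdot,\cdot\rangle$ for the duality between $H^{-1}$ and
$H^1_0$. Integrals are over $\Om$ unless otherwise indicated.
\item The exponents $p,q$ are any $p\in[1,2)$ and $q>2$ if $N=2$, and are $p=N'$ and
$q=N$ if $N>2$. Thus $H^1_0(\Om)$ embeds in $L^{2p/(2-p)}(\Om)$ and in
$L^{2q/(q-2)}(\Om)$.
\item $T_k(t):=\max(-k,\min(t,k))$, $(Du)_{ij}:=\partial_ju_i$,
$(v\otimes u)_{ij}:=v_iu_j$, and $\Div$ is the divergence of the rows of a matrix.
\item A sequence $F_\ep$ is \emph{equi-integrable in $L^2$} if
$\sup_\ep\int_{\{|F_\ep|>k\}}|F_\ep|^2\to0$ as $k\to\infty$. Its product with a
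bounded sequence of $L^2$ then has a weakly convergent subsequence in $L^1$
(Dunford--Pettis theorem). Its product with a bounded sequence of $L^\infty$ that
tends to $0$ in measure tends to $0$ in $L^2$ (Vitali theorem).
\end{itemize}

\section{The scalar equation with a drift}\label{s.scalar}

\subsection{The result under equi-integrability}

Let $f\in H^{-1}(\Om)$, and let $b_\ep\in L^\infty(\Om)^N$ converge weakly to $b$ in
$L^2(\Om)^N$. Define $w_\ep,w\in H^1_0(\Om)$ by
\begin{equation}\label{we}
\Delta w_\ep=\dv b_\ep,\qquad \Delta w=\dv b,
\end{equation}
so that $z_\ep:=w_\ep-w\weak0$ in $H^1_0(\Om)$. We assume that
\begin{equation}\label{mu}
|\nabla z_\ep|^2\weak\mu\quad\text{weakly in }L^1(\Om).
\end{equation}
By the Dunford--Pettis theorem, \eqref{mu} implies that $\nabla z_\ep$ is
equi-integrable in $L^2$. Conversely, \eqref{mu} holds for a subsequence as soon as
$\nabla w_\ep$ is equi-integrable in $L^2$.

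By the Lax--Milgram theorem, \eqref{iscalar} has a unique solution
$u_\ep\in H^1_0(\Om)$, that is,
\begin{equation}\label{vf}
a_{b_\ep}(u_\ep,\psi):=\int\nabla u_\ep\cdot\nabla\psi
+\int b_\ep\cdot(\psi\nabla u_\ep-u_\ep\nabla\psi)=\langle f,\psi\rangle
\qquad\forall\,\psi\in H^1_0(\Om).
\end{equation}
Taking $\psi=u_\ep$ gives $\|\nabla u_\ep\|_2^2=\langle f,u_\ep\rangle$, so $u_\ep$
is bounded in $H^1_0(\Om)$.

\begin{Thm}[Briane, G\'erard]\label{thm.scalar}
Assume \eqref{mu}.

\noindent$i)$ Up to a subsequence, $u_\ep$ converges weakly in $H^1_0(\Om)$ to a
function $u$ such that $\mu u\in L^1(\Om)$,
\begin{equation}\label{lim}
-\Delta u+b\cdot\nabla u+\dv(bu)+\mu u=f\quad\text{in }\D'(\Om),
\end{equation}
and
\begin{equation}\label{ineq}
\int|\nabla u|^2+\int\mu u^2\leq\langle f,u\rangle .
\end{equation}
$ii)$ If moreover $b\in L^q(\Om)^N$, then \eqref{ineq} is an equality, and $u$ is
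the only solution of \eqref{lim} in $H^1_0(\Om)$ with $\mu u^2\in L^1(\Om)$. The
whole sequence converges, and for every $r\in[1,N')$,
\begin{equation}\label{cor}
\nabla u_\ep-\nabla u-u\nabla z_\ep\to0\ \text{ in }L^p(\Om)^N,\qquad
u_\ep-(1+z_\ep)u\to0\ \text{ in }W^{1,r}(\Om).
\end{equation}
\end{Thm}

\begin{Rem}
As in \cite{BrGe}, the divergence free part of $b_\ep$ is only assumed to be bounded
in $L^2$, and $\partial\Om$ is arbitrary. The convergences \eqref{cor} are stated
locally in \cite{BrGe}. Here they are obtained on the whole of $\Om$.
\end{Rem}

The following lemma is written for $\RR^m$-valued functions, since it will serve
again in Section~\ref{s.Stokes}.

\begin{Lem}\label{lem.energy}
Let $f\in H^{-1}(\Om)^m$. Let $u_\ep\weak u$ and $z^i_\ep\weak0$, $1\leq i\leq m$,
in $H^1_0(\Om)^m$, with $\|Du_\ep\|_2^2=\langle f,u_\ep\rangle$. Assume that
\begin{equation}\label{hyp}
Dz^i_\ep:Dz^j_\ep\to M_{ij},\qquad Du_\ep:Dz^i_\ep\to(Mu)_i\qquad\text{in }\D'(\Om),
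\end{equation}
where $M\in L^1(\Om)^{m\times m}$ and $Mu\in L^1(\Om)^m$. Then
\begin{equation}\label{energy}
\int|Du|^2+\int Mu\cdot u\leq\langle f,u\rangle .
\end{equation}
If equality holds, then $R_\ep:=Du_\ep-Du-\sum_iu_i\,Dz^i_\ep\to0$ in $L^p$, and
$u_\ep-u-\sum_iu_i\,z^i_\ep\to0$ in $W^{1,r}$ for every $r\in[1,N')$.
\end{Lem}

\begin{proof}
The matrix $M$ is nonnegative by \eqref{hyp}. For $\phi\in L^\infty(\Om)^m$ set
\[
Q(\phi):=\langle f,u\rangle-\int|Du|^2-2\int Mu\cdot\phi+\int M\phi\cdot\phi .
\]
If $\phi\in C_c^\infty(\Om)^m$, expanding the square shows that
$\|Du_\ep-Du-\sum_i\phi_i\,Dz^i_\ep\|_2^2\to Q(\phi)$. By the H\"older inequality we
get, with $C$ independent of $\phi$,
\[
Q(\phi)\geq0,\qquad
\limsup_{\ep\to0}\|R_\ep\|_p\leq C\,Q(\phi)^{1/2}+C\,\|u-\phi\|_{2p/(2-p)} .
\]
A bounded measurable function is the a.e.\ limit of a uniformly bounded sequence of
$C_c^\infty(\Om)$. Hence, by dominated convergence, both inequalities hold for all
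$\phi\in L^\infty(\Om)^m$. Take $\phi=u\,1_{\{|u|\leq k\}}$, for which
\[
Q(\phi)=\langle f,u\rangle-\int|Du|^2-\int_{\{|u|\leq k\}}Mu\cdot u,
\]
and let $k\to\infty$. The first inequality gives \eqref{energy}. In case of
equality, the second one gives $R_\ep\to0$ in $L^p$. Finally, for $r<N'$ the Rellich
theorem gives $z^i_\ep\to0$ in $L^{2r/(2-r)}$. So $u_i\,z^i_\ep$ and
$z^i_\ep\otimes\nabla u_i$ tend to $0$ in $L^r$, and the last assertion follows by
taking $p\geq r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.scalar}}

We first write the limit equation with an unknown term $\nu$. We then identify $\nu$,
which is the main point, and finally prove the remaining assertions.

\step{First}{The limit equation.}
Up to a subsequence, $u_\ep\to u$ weakly in $H^1_0(\Om)$ and strongly in $L^2(\Om)$,
and by equi-integrability
\begin{equation}\label{nu}
\nabla u_\ep\cdot\nabla z_\ep\weak\nu\quad\text{weakly in }L^1(\Om).
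\end{equation}
The field $\zeta_\ep:=b_\ep-b-\nabla z_\ep$ is divergence free and tends weakly to
$0$ in $L^2$. Hence $\zeta_\ep\cdot\nabla u_\ep=\dv(u_\ep\zeta_\ep)\to0$, and so
$b_\ep\cdot\nabla u_\ep\to b\cdot\nabla u+\nu$, in $\D'(\Om)$. The other terms of
\eqref{iscalar} pass to the limit directly. Thus $u$ satisfies \eqref{lim} with
$\nu$ in place of $\mu u$.

\step{Second}{Proof of $\nu=\mu u$.}
Set $\delta_\ep:=\|z_\ep\|_1^{1/2}$ and $t_\ep:=T_{\delta_\ep}(z_\ep)$. Then
$\delta_\ep\to0$, and the set $\{|z_\ep|>\delta_\ep\}$ has measure at most
$\delta_\ep$. Let $\ph\in C_c^\infty(\Om)$, and let $g\in C^1(\RR)$ be bounded with
bounded derivative. The function $\ph\,g(u_\ep)\,t_\ep$ belongs to $H^1_0(\Om)$, and
\begin{equation}\label{key}
\nabla\big(\ph\,g(u_\ep)\,t_\ep\big)-\ph\,g(u)\nabla z_\ep\to0
\quad\text{strongly in }L^2(\Om)^N.
\end{equation}
Indeed, this difference equals
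\[
t_\ep\nabla\big(\ph\,g(u_\ep)\big)
+\ph\,\big(g(u_\ep)\,1_{\{|z_\ep|\leq\delta_\ep\}}-g(u)\big)\nabla z_\ep .
\]
The first term is $O(\delta_\ep)$ in $L^2$. In the second one, the equi-integrable
sequence $\nabla z_\ep$ is multiplied by a bounded sequence that tends to $0$ in
measure.

Now take $\psi_\ep:=\ph\,t_\ep/(1+u_\ep^2)$, as in \eqref{itest}. We can apply
\eqref{key} to $\psi_\ep$, with $g(s)=1/(1+s^2)$, and to $u_\ep\psi_\ep$, with
$g(s)=s/(1+s^2)$. In particular $\psi_\ep\to0$ uniformly and weakly in $H^1_0(\Om)$.
Put $\psi_\ep$ in \eqref{vf}, and write
$\psi_\ep\nabla u_\ep-u_\ep\nabla\psi_\ep=2\psi_\ep\nabla u_\ep-\nabla(u_\ep\psi_\ep)$.
Since $u_\ep\psi_\ep\in H^1_0(\Om)$, equation \eqref{we} allows us to replace $b_\ep$
by $\nabla w_\ep$ in front of $\nabla(u_\ep\psi_\ep)$. We obtain
\[
\int\nabla u_\ep\cdot\nabla\psi_\ep-\int\nabla w_\ep\cdot\nabla(u_\ep\psi_\ep)
=\langle f,\psi_\ep\rangle-2\int\psi_\ep\,b_\ep\cdot\nabla u_\ep .
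\]
The right-hand side tends to $0$, because $b_\ep\cdot\nabla u_\ep$ is bounded in
$L^1$. By \eqref{key} the left-hand side equals
\[
\int\frac{\ph}{1+u^2}\,\nabla u_\ep\cdot\nabla z_\ep
-\int\frac{\ph\,u}{1+u^2}\,\big(|\nabla z_\ep|^2+\nabla w\cdot\nabla z_\ep\big)+o(1).
\]
Both weights are bounded and independent of $\ep$. So \eqref{nu}, \eqref{mu} and
$\nabla z_\ep\weak0$ give
\[
\int\ph\,\frac{\nu-\mu u}{1+u^2}=0\qquad\forall\,\ph\in C_c^\infty(\Om).
\]
Therefore $\mu u=\nu\in L^1(\Om)$, and \eqref{lim} is proved.

\step{Third}{Energy, uniqueness and correctors.}
Lemma~\ref{lem.energy} applies with $m=1$ and $M=\mu$. It gives \eqref{ineq}, which
completes the proof of $i)$.

For $ii)$ we use the usual truncation argument (compare \cite{BrBr,BrGe}). Since
$b\in L^q$, the form $a_b$ is continuous on $H^1_0(\Om)\times H^1_0(\Om)$. Let
$y\in H^1_0(\Om)$ be any solution of \eqref{lim} with $\mu y\in L^1(\Om)$. The
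function $T_k(y)$ is the limit, in $H^1_0(\Om)$ and a.e., of a uniformly bounded
sequence of $C_c^\infty(\Om)$. Hence
\[
a_b\big(y,T_k(y)\big)+\int\mu\,y\,T_k(y)=\big\langle f,T_k(y)\big\rangle .
\]
As $k\to\infty$, we have $T_k(y)\to y$ in $H^1_0(\Om)$, and $y\,T_k(y)$ increases to
$y^2$. Since $a_b(y,y)=\|\nabla y\|_2^2$, it follows that
$\|\nabla y\|_2^2+\int\mu y^2=\langle f,y\rangle$.

For $y=u$ this is the equality in \eqref{ineq}, and Lemma~\ref{lem.energy} gives
\eqref{cor}. Note that $\mu y^2\in L^1$ implies $\mu y\in L^1$, because $\mu\in L^1$.
So the same identity, applied with $f=0$ to the difference of two solutions, gives
the uniqueness. The convergence of the whole sequence follows. \qed

\section{The Stokes equation with a drift}\label{s.Stokes}

\subsection{The result under equi-integrability}

Let $\Om$ be a bounded domain and $f\in H^{-1}(\Om)^N$. Denote by $V$ the space of
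divergence free fields of $H^1_0(\Om)^N$, and set
$\mathcal V:=V\cap C_c^\infty(\Om)^N$. For $v\in L^2(\Om)^N$ and $u\in V$, the drift
term is the distribution
\[
\mathcal C_v u:=\Div(v\otimes u)+(Du)^Tv-\nabla(v\cdot u).
\]
For smooth $v$ it equals $(Dv-Dv^T)u$. This is $\curl(v)\,Ju$ if $N=2$, where $J$ is
the rotation by $90^\circ$, and $\curl(v)\times u$ if $N=3$.

Let $v_\ep\in L^\infty(\Om)^N$ satisfy
\begin{equation}\label{ve}
v_\ep\weak v\ \text{ weakly in }L^2(\Om)^N,\qquad
v_\ep\text{ is equi-integrable in }L^2 .
\end{equation}
The Dirichlet problem for $-\Delta u_\ep+\mathcal C_{v_\ep}u_\ep+\nabla\pi_\ep=f$,
$\dv u_\ep=0$, consists in finding $u_\ep\in V$ such that
\begin{equation}\label{vfS}
A_{v_\ep}(u_\ep,\psi):=\int(Du_\ep-v_\ep\otimes u_\ep):D\psi
+\int(Du_\ep)^Tv_\ep\cdot\psi=\langle f,\psi\rangle\qquad\forall\,\psi\in V.
\end{equation}
The identity $(v\otimes u):D\psi=(D\psi)^Tv\cdot u$ shows that
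$A_{v_\ep}(\psi,\psi)=\|D\psi\|_2^2$. Hence $u_\ep$ exists, is unique, satisfies
$\|Du_\ep\|_2^2=\langle f,u_\ep\rangle$, and is bounded in $V$.

For $F\in L^2(\Om)^{N\times N}$, let $SF\in V$ be the solution of the Stokes problem
\begin{equation}\label{S}
\int\big(D(SF)-F\big):D\psi=0\qquad\forall\,\psi\in V.
\end{equation}
The operator $S$ is linear and $\|D(SF)\|_2\leq\|F\|_2$. Tartar's correctors are
\[
w^\la_\ep:=S\big((v_\ep-v)\otimes\la\big),\qquad\la\in\RR^N .
\]
They are linear in $\la$ and tend weakly to $0$ in $V$. By \eqref{ve} we can pass to
a subsequence for which
\begin{equation}\label{M}
(Dw^\la_\ep)^Tv_\ep\weak M\la\quad\text{weakly in }L^1(\Om)^N,
\qquad\forall\,\la\in\RR^N,
\end{equation}
where $M\in L^1(\Om)^{N\times N}$.

\begin{Thm}[Briane, G\'erard for $N=2$]\label{thm.Stokes}
Assume \eqref{ve} and \eqref{M}.

\noindent$i)$ The matrix $M$ is symmetric and nonnegative, and
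\begin{equation}\label{M2}
Dw^\la_\ep:Dw^\kappa_\ep\weak M\la\cdot\kappa
\quad\text{weakly-$*$ as measures on }\Om,\qquad\forall\,\la,\kappa\in\RR^N.
\end{equation}
Up to a subsequence, $u_\ep$ converges weakly in $V$ to a field $u$ such that
$Mu\in L^1(\Om)^N$,
\begin{equation}\label{limS}
-\Delta u+\mathcal C_vu+\nabla\pi+Mu=f\quad\text{in }\D'(\Om)^N
\end{equation}
for some pressure $\pi$, and
\begin{equation}\label{ineqS}
\int|Du|^2+\int Mu\cdot u\leq\langle f,u\rangle .
\end{equation}
$ii)$ If moreover $\Om$ is Lipschitz, $v\in L^q(\Om)^N$ and
$M\in L^{q/2}(\Om)^{N\times N}$, then \eqref{ineqS} is an equality, and $u$ is the
only solution of \eqref{limS} in $V$. The whole sequence converges and, with
$W_\ep\la:=w^\la_\ep$,
\begin{equation}\label{corS}
u_\ep-u-W_\ep u\to0\quad\text{in }W^{1,r}(\Om)^N,\qquad\forall\,r\in[1,N').
\end{equation}
\end{Thm}

\begin{Rem}
For $N=2$ the assumptions of $ii)$ say that $v$ is integrable to some power greater
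than $2$, and $M$ to some power greater than $1$. These are the assumptions of
\cite{BrGe}, where \eqref{corS} is stated for $r=1$. The matrix $M$ is called
positive definite there. This must be read as nonnegative, since $v_\ep=0$ gives
$M=0$.
\end{Rem}

We use three textbook facts, none of which involves a drift. Below,
$B\Subset\Om$ is a ball and $s\in[2,\infty)$.
\begin{itemize}
\item[(a)] If $g\in L^s(B)$ has zero mean, then $g=\dv\chi$ for some
$\chi\in W^{1,s}_0(B)^N$ with $\|\chi\|_{W^{1,s}(B)}\leq C\|g\|_{L^s(B)}$
(Bogovski\u{\i}, see \cite[Section~III.3]{Gal}).
\item[(b)] $\|SF\|_{W^{1,s}(B)}\leq C\|F\|_\infty$ for
$F\in L^\infty(\Om)^{N\times N}$, with $C$ depending on $s,B,\Om$ (interior
regularity for the Stokes system, see \cite[Section~IV.4]{Gal}).
\item[(c)] A distribution that vanishes on $\mathcal V$ is a gradient. If $\Om$ is
Lipschitz, then $\mathcal V$ is dense in $V$ (see \cite[Chapter~I, \S1]{Tem}).
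\end{itemize}
The first fact lets us cut off test functions without introducing a pressure.

\begin{Lem}\label{lem.loc}
Let $\ph\in C_c^\infty(B)$, and let $y_\ep$ be divergence free with $y_\ep\weak0$ in
$W^{1,s}(B)^N$. Then there are divergence free fields $\psi_\ep\weak0$ in
$W^{1,s}_0(B)^N$ such that $D\psi_\ep-\ph\,Dy_\ep\to0$ strongly in $L^s(B)$.
Extended by zero, they belong to $V$.
\end{Lem}

\begin{proof}
By the Rellich theorem, $y_\ep\to0$ in $L^s(B)^N$. So
$\dv(\ph y_\ep)=\nabla\ph\cdot y_\ep$, which has zero mean, tends to $0$ in $L^s(B)$.
By (a) it equals $\dv\chi_\ep$, with $\chi_\ep\to0$ in $W^{1,s}_0(B)^N$. Take
$\psi_\ep:=\ph y_\ep-\chi_\ep$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.Stokes}}

The three steps parallel those of the scalar case.

\step{First}{The limit equation and the matrix $M$.}
Up to a subsequence, $u_\ep\weak u$ in $V$, and by \eqref{ve}
\[
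(Du_\ep)^Tv_\ep\weak(Du)^Tv+\nu\quad\text{weakly in }L^1(\Om)^N
\]
for some $\nu\in L^1(\Om)^N$. Passing to the limit in \eqref{vfS} with
$\psi\in\mathcal V$ and using (c), we obtain \eqref{limS} with $\nu$ in place of $Mu$.

Let $y_\ep\weak0$ in $V$. Apply Lemma~\ref{lem.loc} with $s=2$, and put $\psi_\ep$ in
the equation \eqref{S} of $w^\la_\ep$. Since $B$ and $\ph$ are arbitrary, this gives
the relation
\[
Dw^\la_\ep:Dy_\ep-(Dy_\ep)^T(v_\ep-v)\cdot\la\to0\quad\text{in }\D'(\Om),
\]
which is a case of the Murat--Tartar div-curl lemma \cite{Mur}. The choice
$y_\ep=w^\kappa_\ep$ yields $Dw^\la_\ep:Dw^\kappa_\ep\to M\kappa\cdot\la$ in
$\D'(\Om)$. So $M$ is symmetric and nonnegative, and \eqref{M2} holds because the
products are bounded in $L^1$. The choice $y_\ep=u_\ep-u$ yields
\begin{equation}\label{nuS}
Du_\ep:Dw^\la_\ep\to\nu\cdot\la\quad\text{in }\D'(\Om).
\end{equation}

\step{Second}{Proof of $\nu=Mu$.}
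Fix $\la\in\RR^N$, a ball $B\Subset\Om$ and $s\in(N,\infty)$. Define $\sigma$ by
$\frac12+\frac1s+\frac1\sigma=1$. Since $s>N$, the Rellich theorem gives $u_\ep\to u$
in $L^\sigma(\Om)^N$. Set $v^k_\ep:=v_\ep1_{\{|v_\ep|\leq k\}}$ and
$\eta_k:=\sup_\ep\|v_\ep-v^k_\ep\|_2$. By \eqref{ve}, $\eta_k\to0$ as $k\to\infty$.

Fix $k$. The subsequences extracted below may depend on $k$, which does not affect
$u$, $\nu$ and $M$. We may assume that $v^k_\ep\weak v^k$ weakly-$*$ in $L^\infty$,
and then $\|v-v^k\|_2\leq\eta_k$. As in \cite{BrGe}, consider
$t_\ep:=S\big((v^k_\ep-v^k)\otimes\la\big)$. By (b) and the $L^2$ bound for $S$,
\begin{equation}\label{te}
t_\ep\weak0\ \text{ in }W^{1,s}(B)^N,\qquad
\|Dt_\ep-Dw^\la_\ep\|_2\leq2|\la|\,\eta_k .
\end{equation}
By the H\"older inequality we may also assume that
\[
Du_\ep:Dt_\ep\weak\nu_k,\qquad(Dt_\ep)^Tv_\ep\weak m_k
\qquad\text{weakly in }L^{\sigma'}(B).
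\]

Let $\ph\in C_c^\infty(B)$, and let $\psi_\ep$ be given by Lemma~\ref{lem.loc} for
$y_\ep=t_\ep$. Since $s>N$, we have $\psi_\ep\to0$ uniformly. Hence \eqref{vfS} gives
\[
\int(Du_\ep-v_\ep\otimes u_\ep):D\psi_\ep
=\langle f,\psi_\ep\rangle-\int(Du_\ep)^Tv_\ep\cdot\psi_\ep\to0 .
\]
The sequence $Du_\ep-v_\ep\otimes u_\ep$ is bounded in $L^{s'}$, so $D\psi_\ep$ can be
replaced by $\ph\,Dt_\ep$ on the left. Therefore
\[
\int_B\ph\,\big(Du_\ep:Dt_\ep-(Dt_\ep)^Tv_\ep\cdot u_\ep\big)\to0 .
\]
As $u_\ep\to u$ in $L^\sigma$ and $\ph$ is arbitrary, this means that
\begin{equation}\label{nuk}
\nu_k=m_k\cdot u\quad\text{a.e. in }B.
\end{equation}

By \eqref{te}, the sequences $Du_\ep:(Dt_\ep-Dw^\la_\ep)$ and
$(Dt_\ep-Dw^\la_\ep)^Tv_\ep$ have $L^1$ norm at most $C\eta_k$, with $C$ independent
of $\ep$ and $k$. By \eqref{nuS} and \eqref{M}, their limits in $\D'(B)$ are
$\nu_k-\nu\cdot\la$ and $m_k-M\la$, which thus obey the same bound in $L^1(B)$. So
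$\nu_k\to\nu\cdot\la$ and $m_k\to M\la$ a.e.\ in $B$ along a subsequence of $k$, and
\eqref{nuk} becomes $\nu\cdot\la=M\la\cdot u$. Since $M$ is symmetric and $\la$, $B$
are arbitrary, $Mu=\nu\in L^1(\Om)^N$. This proves \eqref{limS}.

\step{Third}{Energy, uniqueness and corrector.}
Let $(e_i)$ be the canonical basis of $\RR^N$. By \eqref{M2}, \eqref{nuS} and the
second step, Lemma~\ref{lem.energy} applies with $m=N$ and $z^i_\ep=w^{e_i}_\ep$. It
gives \eqref{ineqS}, which completes the proof of $i)$.

Under the assumptions of $ii)$, the H\"older and Sobolev inequalities show that the
form $(y,\psi)\mapsto A_v(y,\psi)+\int My\cdot\psi$ is continuous on $V\times V$. By
the density in (c), any solution $y\in V$ of \eqref{limS} is an admissible test
function in its own equation, so that
$\|Dy\|_2^2+\int My\cdot y=\langle f,y\rangle$. For $y=u$ this is the equality in
\eqref{ineqS}, and Lemma~\ref{lem.energy} gives \eqref{corS}. For the difference of
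two solutions, with $f=0$, it gives the uniqueness, and hence the convergence of the
whole sequence. \qed

\end{document}
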